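\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\conn}{\leftrightarrow}
\begin{document}
\title{A Proof of Continuous Potts Transitions\\ Inside the Pores of a Scale-Free Gel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nearest-neighbour $q$-state Potts model is considered in a quenched porous
medium on the cubic lattice. The medium has power-law density correlations and is
crossed by a sparse family of channels of all lengths. For every $q$, it is proved
that site dilution makes the transition continuous in an interval of concentrations:
there is no latent heat, and the magnetization vanishes at the critical point. If
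the coupling is enhanced inside the channels, an arbitrarily small density of
defects suffices. The absence of latent heat needs no channels and holds at every
concentration. For a structure factor $k^{-D}$ with $1<D<3$, the maximum of the
specific heat in a box of side $L$ is at most $L^{\max(0,2-D)+o(1)}$, against $L^3$
at a pure first order transition.
\end{abstract}

\section{Introduction}

Confinement in an aerogel can change the order of a phase transition. Uzelac, Hasmy
and Jullien \cite{UHJ} simulated the four-state Potts model in the pores of a
diffusion-limited cluster-cluster aggregate (DLCA). From a few samples of side
$L\le 20$ they concluded that the transition becomes second order when the gel is
dense enough. Such a softening had been predicted by Imry and Wortis and by Hui and
Berker \cite{IW}. It has since been supported by renormalization arguments \cite{CJ}
and by large simulations with independent dilution \cite{MC}.

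The rigorous picture is much less complete. The rounding theorem of Aizenman and
Wehr \cite{AW} excludes latent heat for disordered Potts models in dimension
$d\le2$. In three dimensions, continuity of the order parameter is known for the
pure Ising model \cite{ADS}. It was recently obtained for percolation and for the
random-cluster model with $1<q<2$ (see \cite{WY} and references therein). For large
$q$ the pure transition is first order \cite{KS}. To our knowledge, no continuous
transition has been proved for $q\ge3$ in a three-dimensional random medium, apart
from media which reduce to lower-dimensional ones.

The present article gives such a proof for all $q$, including the values $q=3,4$ of
\cite{UHJ}. Our medium is not the DLCA gel. Its fractal correlations extend to all
scales, and it contains long pores. We also bound the specific heat, and we bound
the latent heat when the correlations are cut off at a finite length.

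Several ideas come from earlier work. Gaussian disorder with power-law correlations
is the setting of Weinrib and Halperin \cite{WH}, and was used to generate dilution
in \cite{BP}. Weighing a shift of the disorder against a surface term is the idea of
\cite{IW,AW}, and related changes of measure give the exponent bounds of
\cite{CCFS}. Our treatment of the magnetization is inspired by Berger's theorem
\cite{B} that long-range percolation and the free long-range random-cluster model,
with decay exponent $d<s<2d$, do not percolate at criticality. It also draws on the
principle that large clusters cannot stay distinct if joining them is cheap
\cite{AKN}. Here all bonds have length one, and a change of measure on the channels
takes the place of independent long bonds.

\section{Model and constraints on theory}

The medium is built on $\Z^3$ from three independent ingredients.

\emph{Background.} Each site belongs to a set $A$ with probability $1-c$,
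independently.

\emph{Scale-free gel.} Let $\psi$ be a centred stationary Gaussian field whose
spectral density $S$ is integrable on $[-\pi,\pi]^3$ and satisfies
\begin{equation}\label{S}
S(k)\ge s_0\,(|k|+1/\xi)^{-D},\qquad s_0>0,\quad 1<D<3,\quad 4\le\xi\le\infty .
\end{equation}
The right side is the scattering law of a fractal of dimension $D$ with cutoff
$\xi$. Let $W_x$ be independent and uniform on $[0,1]$. For $0<\varepsilon\le1/2$
put
\[
\Gamma=\{x: W_x>g(\psi_x)\},\qquad g(t)=1-\frac{\varepsilon}{1+e^{t}} .
\]
The set $\Gamma$ has density $\varepsilon/2$, and $W_x\le1-\varepsilon$ implies
$x\notin\Gamma$.

\emph{Channels.} For each unordered pair of distinct sites let $N_{xy}$ be an
independent Poisson variable of mean $\lambda_{xy}=\kappa|x-y|^{-11/2}$. Let
$\tau_{xy}$ be the set of sites within Euclidean distance $|x-y|^{1/10}$ of the
segment $[x,y]$. It contains a lattice path from $x$ to $y$, and
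$|\tau_{xy}|\le C|x-y|^{6/5}$. Let $\mathcal T$ be the union of the $\tau_{xy}$
with $N_{xy}\ge1$. We set
\[
b=\tfrac12\sum_{z\ne0}|z|^{-11/2}|\tau_{0z}|^2<\infty,\qquad \kappa_0=\frac1{14b}.
\]

The pore space is $V=(A\cup\mathcal T)\setminus\Gamma$. Its law is stationary and
mixing, and has the cubic symmetries if $S$ has them. The concentration of solid
increases with $c$. Potts variables $\sigma_x\in\{1,\dots,q\}$, $q\ge2$, interact
through
\begin{equation}
H=-\sum_{e=\langle xy\rangle}J_e\,\delta_{\sigma_x\sigma_y}.
\end{equation}
Here $J_e=0$ unless both ends of $e$ lie in $V$. For bonds of $V$ we take
$J_e=J\ge1$ if both ends lie in $\mathcal T$, and $J_e=1$ otherwise. The case $J=1$
is plain site dilution, as in \cite{UHJ}. Spins outside $V$ are decoupled and are
kept only for convenience.

Write $K=1/T$, and $\E$ for the average over the medium. Let $Z_L$ be the partition
function of a cube of side $L$ with free boundary conditions, and define
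\[
F_L=L^{-3}\,\E\ln Z_L,\qquad f=\lim_{L\to\infty}F_L,\qquad C_L=K^2\partial_K^2F_L .
\]
The energy is $u=-f'(K)$, and a jump of $u$ is a latent heat. With all boundary
spins equal to $1$, the infinite-volume magnetization and correlation function are
\[
m(K)=\E\,\frac{q\langle\delta_{\sigma_0 1}\rangle-1}{q-1},\qquad
G(x,y)=\E\,\frac{q\langle\delta_{\sigma_x\sigma_y}\rangle-1}{q-1}.
\]
The critical point is $K_c=\inf\{K:m(K)>0\}$.

We use the random-cluster representation
\[
Z=\sum_\omega q^{k(\omega)}\prod_{e\in\omega}v_e,\qquad v_e=e^{KJ_e}-1,
\]
where $k(\omega)$ counts the clusters of the set $\omega$ of open bonds. The
following known facts will be needed.

\begin{itemize}
\item[(F1)] \cite{G} The random-cluster measure $\phi$ satisfies the FKG inequality
and increases with each $v_e$. Given the other bonds, $e$ is open with probability
between $v_e/(v_e+q)$ and $p_e=1-e^{-KJ_e}$. As the cube $\Lambda$ grows, the free
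measures $\phi^0_\Lambda$ increase to $\phi^0$ and the wired measures
$\phi^1_\Lambda$ decrease to $\phi^1\ge\phi^0$. One has
$m=\E\phi^1(0\conn\infty)=\inf_\Lambda\E\phi^1_\Lambda(0\conn\partial\Lambda)$, so
$m$ is upper semicontinuous in $K$. If $m=0$ then $G(x,y)=\E\phi^1(x\conn y)$.

\item[(F2)] \cite{GKN} Suppose that in a stationary bond process on $\Z^3$ each bond
has almost surely positive conditional probability to be open, given the others.
Then there is almost surely at most one infinite cluster.

\item[(F3)] \cite{Ham} In independent percolation with site density $r_1$ and bond
density $r_2$, connection probabilities are at least those of site percolation with
density $r_1r_2$. (Explore the cluster, testing each site once, together with the
bond by which it is first reached.)

\item[(F4)] The site percolation threshold $p_c$ of $\Z^3$ is less than $1/2$
\cite{CR}. Let $B(z,n)=z+[-n,n]^3$. At any density above $p_c$ there are
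$C,\gamma>0$ such that the following holds with probability at least
$1-Ce^{-\gamma n}$ \cite{GM}: $B(z,n)$ contains an open path of diameter at least
$n$, and all open paths of diameter at least $n/2$ in $B(z,5n)$ are connected inside
$B(z,10n)$.
\end{itemize}

Finally we define $K_*$ by
\begin{equation}\label{Kstar}
(1-\varepsilon)\,\frac{e^{K_*}-1}{e^{K_*}-1+q}=p_c .
\end{equation}
Constants $C$ may change from line to line. They depend on the parameters of the
medium, on $q$ and on the range of $K$ considered, but not on the size of any box.

\section{Results}

\begin{theorem}[Continuous transition]\label{main}
Let $q\ge2$, $\xi=\infty$ and $0<\kappa\le\kappa_0$. There is $c_2\in(0,1)$ such
that $0<K_c<\infty$ for $c<c_2$ and $K_c=\infty$ for $c>c_2$. Consider either of the
following cases:
\begin{itemize}
\item[(a)] $J=1$ and $c_1<c<c_2$, for a suitable $c_1\in[0,c_2)$;
\item[(b)] $J>200K_*$ and $0\le c<c_2$.
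\end{itemize}
Then $u$ and $m$ are continuous at every $K>0$. In particular $m(K_c)=0$. Moreover,
at $K=K_c$ and for every cube $B$ of side $L$,
\begin{equation}\label{decay}
L^{-6}\sum_{x,y\in B}G(x,y)\le CL^{-1/12}.
\end{equation}
\end{theorem}

In case (b) with $c=0$, the system differs from the pure one only at the sites of
$\Gamma\cup\mathcal T$. Their density is at most $\varepsilon/2+b\kappa$, which can
be arbitrarily small.

\begin{theorem}[Specific heat and latent heat]\label{heat}
Let $q\ge2$, $\kappa\ge0$ and $J\ge1$. Let $A$ be any stationary random set
independent of $\psi,W,N$. Put $\rho=\max(0,2-D)<1$, and let $K,K'$ range over a
compact subinterval of $(0,\infty)$.
\begin{itemize}
\item[(a)] If $L$ is a power of two and $4\le L\le\xi$, then
$C_L\le L^{\rho}e^{C\sqrt{\ln L}}$, for free or periodic boundary conditions.
\item[(b)] If $\xi=\infty$, there is no latent heat, and
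$|u(K)-u(K')|\le C_\zeta|K-K'|^\zeta$ for every $0<\zeta<(1-\rho)/(1+\rho)$.
\item[(c)] If $\xi<\infty$, the latent heat is at most
$\xi^{-(1-\rho)/2}e^{C\sqrt{\ln\xi}}$.
\end{itemize}
The constants depend on $\psi$ only through $s_0$, $D$ and an upper bound on
$\Var\psi_0$.
\end{theorem}

We first locate $K_c$. Sections \ref{sI} and \ref{sH} prove Theorem \ref{heat}, and
Section \ref{sM} completes the proof of Theorem \ref{main}.

\subsection{Phase diagram}

By (F1), $K_c$ is nondecreasing in $c$. Let $c_2=\sup\{c:K_c<\infty\}$.

\begin{lemma}\label{diagram}
If $\kappa\le\kappa_0$, then $K_c\ge1/200$ and $0<c_2\le13/14$, for every $J$. If
$J=1$, then $K_c\to\infty$ as $c\uparrow c_2$.
\end{lemma}

\begin{proof}
The set $V$ contains an independent set of sites of density $(1-c)(1-\varepsilon)$,
which exceeds $p_c$ for small $c$. By (F1) and (F3), $m>0$ for such $c$ and large
$K$. Hence $c_2>0$.

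Next consider a translation-invariant family of finite objects $O\subset\Z^3$, which
are present independently, and put
\[
\chi=\sum_{O\ni0}\Pr(O\text{ is present})\,|O| .
\]
Call $O_1,\dots,O_j$ a chain if these objects are distinct and present, $0\in O_1$,
and consecutive objects are at distance at most one. Let $s_j$ be the expected sum
of $|O_j|$ over all chains of length $j$. At most $7|O_j|$ sites are within distance
one of $O_j$, so $s_1=\chi$ and $s_{j+1}\le7\chi s_j$. Thus, if $\chi<1/7$, the
union of the objects has no infinite component.

The channels contribute at most $\kappa b\le1/14$ to $\chi$. Adding the sites of $A$
as objects contributes $1-c$. So $V$ has no infinite component when $c>13/14$.
Alternatively, add as objects the open bonds of independent percolation with density
$p=1-e^{-K}$, which contribute $12p$. By (F1) these dominate the open bonds not
contained in $\mathcal T$. Since $12/200+1/14<1/7$, we get $m=0$ for $K\le1/200$.

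Now let $J=1$ and suppose that $m(K)>0$ at concentration $c$. Then independent bond
percolation on $V$ with density $p=t^3$ percolates with positive probability. Realize
it with three independent Bernoulli variables of mean $t$ for each bond, one for its
middle and one for each end. The bond is open if all three equal $1$. Call a site
dead if its six end variables vanish. Sites are dead independently with probability
$s=(1-t)^6$, and a dead site has no open bond. Removing the dead sites from $A$ gives
the medium with parameter $c'=c+s(1-c)$, and the middle variables percolate on its
pore space. By (F1), $m(K')>0$ at concentration $c'$ as soon as
$(e^{K'}-1)/(e^{K'}-1+q)\ge t$. Therefore $c'\le c_2$, and so $c\le c_2-s/14$. Since
$s>0$ depends only on $K$, the last assertion follows.
\end{proof}

In case (a) of Theorem \ref{main} we choose $c_1$ so that $K_c>K_*$ for $c>c_1$. In
both cases we then have
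\begin{equation}\label{above}
K_*/J<K_c<\infty .
\end{equation}

\subsection{Interface energy}\label{sI}

Replace $\psi$ by $\psi+h$, where $h$ is an auxiliary real parameter. All
derivatives in $h$ are taken at $h=0$. We write $F_L$ as a sum of interface energies,
one for each scale, and differentiate each term on its own scale.

\begin{lemma}\label{shift}
If $X$ is a function of the medium in a cube $\Lambda$ of side $\ell\le\xi$, then
$|\partial_h^2\E X|\le C\ell^{3-D}\sup|X|$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of $\psi$ in $\Lambda$, which is positive
definite by \eqref{S}. Put $Y=\mathbf 1^{t}\Sigma^{-1}\psi$ and
$I=\E Y^2=\mathbf 1^{t}\Sigma^{-1}\mathbf 1$. The shift multiplies the Gaussian
density by $e^{hY-h^2I/2}$. Hence
\[
|\partial_h^2\E X|=|\E[X(Y^2-I)]|\le2I\sup|X| .
\]
Moreover $I=\sup_a(\sum_xa_x)^2/(a^t\Sigma a)$, over nonzero vectors $a$ supported
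in $\Lambda$. Take a smooth bump $\varphi$ of width of order $\ell$ which equals $1$
on $\Lambda$. Then $\|\varphi\|_2^2\le C\ell^3$ and
$\|\Delta\varphi\|_2^2\le C/\ell$, where $\Delta$ is the lattice Laplacian. Since
$\sum a_x=\sum a_x\varphi_x$, Parseval's identity and the Cauchy--Schwarz inequality
give
\[
I\le C\int\frac{|\hat\varphi(k)|^2}{S(k)}\,dk
\le C\ell^{-D}\int(1+\ell^4|k|^4)\,|\hat\varphi(k)|^2\,dk\le C\ell^{3-D}.\qedhere
\]
\end{proof}

Cutting a cube of side $2\ell$ into eight cubes of side $\ell$ removes $12\ell^2$
bonds. This lowers $\ln Z$ by an interface energy $X_\ell\in[0,12KJ\ell^2]$. By
stationarity, for every $h$,
\[
F_{2\ell}-F_\ell=(2\ell)^{-3}\,\E X_\ell .
\]
This difference lies in $[0,C/\ell]$. By Lemma \ref{shift}, its second derivative in
$h$ is at most $C\ell^{2-D}$ in absolute value when $2\ell\le\xi$. Also $F_1=\ln q$.
Summing over powers of two gives, for $L$ a power of two,
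\begin{align}
0\le f-F_L&\le C/L,\label{approx}\\
|\partial_h^2F_L|&\le CL^{\rho}\ln L\qquad(4\le L\le\xi).\label{hh}
\end{align}
Periodic boundary conditions add $3L^2$ bonds, and hence one more term of the same
kind. So \eqref{hh} holds for them too.

\subsection{Specific heat}\label{sH}

We now turn \eqref{hh} into a bound on temperature derivatives. Let $\eta_x=1$ if
$x\notin\Gamma$ and $\eta_x=0$ otherwise. Let $\nabla_x$ denote the value at
$\eta_x=1$ minus the value at $\eta_x=0$. Let $d_x$ be the number of open bonds at
$x$.

\begin{lemma}\label{compare}
In every realization of the medium, $\nabla_x\nabla_y\ln Z_L\ge0$ for $x\ne y$. If
moreover $x,y$ are not neighbours, then
$\Cov_\phi(d_x,d_y)\le C\,\nabla_x\nabla_y\ln Z_L$.
\end{lemma}

\begin{proof}
The double difference does not depend on $\eta_x,\eta_y$, and the covariance vanishes
unless both equal $1$. So assume $\eta_x=\eta_y=1$. Let $i_x$ be the indicator that
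all bonds at $x$ are closed. Setting $\eta_x=0$ multiplies $Z_L$ by $\phi(i_x)$.
Therefore
\begin{equation}\label{double}
\nabla_x\nabla_y\ln Z_L=\ln\frac{\phi(i_xi_y)}{\phi(i_x)\phi(i_y)}
\ge\Cov_\phi(i_x,i_y)\ge0 .
\end{equation}
Here we used FKG and the bound $\ln s-\ln t\ge s-t$ for $0<t\le s\le1$.

Condition on all bonds not incident to $x$. They partition the neighbours coupled to
$x$ into connected classes. Call this partition $P$. The conditional mean of $i_x$ is
$1/Q(P)$, where
\[
Q(P)=\sum_{\omega'}q^{-j(\omega',P)}\prod_{e\in\omega'}v_e .
\]
The sum runs over sets $\omega'$ of bonds at $x$, and $j(\omega',P)$ is the number of
classes that $\omega'$ touches. When two classes merge, no term decreases and at
least one term strictly increases, because $q>1$. The conditional mean of $d_x$ is
also a function of $P$, with values in $[0,6]$.

There are finitely many partitions and patterns of couplings at $x$, and $K$ lies in
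a compact set. Hence there is a uniform $\gamma>0$ for which the conditional mean of
$-i_x-\gamma d_x$ is an increasing function of the other bonds. By FKG,
\[
\Cov_\phi(-i_x,X)\ge\gamma\Cov_\phi(d_x,X)
\]
for every increasing function $X$ of those bonds. Apply this at $x$ with $X=-i_y$,
and then at $y$ with $X=d_x$. We obtain
$\Cov_\phi(i_x,i_y)\ge\gamma^2\Cov_\phi(d_x,d_y)$, and \eqref{double} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
For $J_e>0$, the function $\ln v_e$ is concave in $K$ with derivative
$J_e/p_e\le C$. All covariances of bond variables are nonnegative, and
$\sum_xd_x=2|\omega|$. So Lemma \ref{compare} gives
\begin{equation}\label{KK}
\partial_K^2\ln Z_L\le C\Var_\phi|\omega|
\le CL^3+C\sum_{x\ne y}\nabla_x\nabla_y\ln Z_L .
\end{equation}
Given $\psi$, the $\eta_x$ are independent with means $g(\psi_x+h)$. Thus
\begin{equation}\label{russo}
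L^3\partial_h^2F_L=\E\sum_xg''(\psi_x)\nabla_x\ln Z_L
+\E\sum_{x\ne y}g'(\psi_x)g'(\psi_y)\nabla_x\nabla_y\ln Z_L .
\end{equation}
The first sum is $O(L^3)$, since $|\nabla_x\ln Z_L|\le6KJ$. Every term of the second
sum is nonnegative.

Let $t=(12\Var\psi_0\,\ln L)^{1/2}$. The event that $|\psi_x|>t$ somewhere in the
cube has probability at most $2L^{-3}$. As $\Var_\phi|\omega|\le9L^6$, this event
contributes $O(L^3)$ to $\E\,\partial_K^2\ln Z_L$. Outside it we have
$g'(\psi_x)\ge\varepsilon e^{-t}/4$ throughout the cube. Combining \eqref{KK} and
\eqref{russo},
\[
\partial_K^2F_L\le Ce^{2t}\bigl(1+|\partial_h^2F_L|\bigr).
\]
Together with \eqref{hh}, this proves (a).

For small $\delta>0$, convexity of $f$ and \eqref{approx} give
\begin{align*}
f'_+(K+\delta)-f'_-(K-\delta)
&\le\frac{f(K+2\delta)-f(K+\delta)-f(K-\delta)+f(K-2\delta)}{\delta}\\
&\le3\delta\sup_{[K-2\delta,K+2\delta]}\partial_K^2F_L+\frac{C}{L\delta}
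\ \le\ \delta L^\rho e^{C\sqrt{\ln L}}+\frac{C}{L\delta}.
\end{align*}
For (b), take $L$ of order $\delta^{-2/(1+\rho)}$. For (c), take $L$ to be the
largest power of two not exceeding $\xi$, and $\delta$ a small constant times
$L^{-(1+\rho)/2}$.
\end{proof}

We record a consequence. If $\xi=\infty$, then for each $K>0$
\begin{equation}\label{unique}
\phi^0=\phi^1\quad\text{for almost every medium.}
\end{equation}
Indeed, wiring the boundary changes $\ln Z_L$ by $O(L^2)$. The free and wired
versions of $F_L$ are therefore convex functions with the same differentiable limit,
and the difference of their derivatives tends to zero. By (F1) and $J_e/p_e\ge1$,
this difference is at least
$L^{-3}\sum_{e\subset\Lambda}\E[\phi^1(\omega_e)-\phi^0(\omega_e)]$. By
stationarity each term vanishes. Ordered measures with equal marginals coincide,
which proves \eqref{unique}.

\subsection{Magnetization}\label{sM}

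The absence of latent heat does not by itself exclude a jump of $m$. This is where
the channels are used. Throughout this section $\kappa>0$, $K_1>K_*/J$ is fixed, and
$K\ge K_1$. The constants in Lemmas \ref{conduct}--\ref{rate} are uniform in such
$K$.

Attach independent uniform variables $U_e\in[0,1]$ to the bonds, and put
$r=(e^{K_1J}-1)/(e^{K_1J}-1+q)$. Let $\mathcal E_{xy}$ be the event that some path
from $x$ to $y$ in $\tau_{xy}$ has $W\le1-\varepsilon$ at all its sites and $U\le r$
on all its bonds. Let $\pi_{xy}$ be its probability.

\begin{lemma}\label{conduct}
$\pi_0:=\inf_{x\ne y}\pi_{xy}>0$.
\end{lemma}

\begin{proof}
By (F3) it suffices to treat site percolation with density $(1-\varepsilon)r$, which
exceeds $p_c$ by \eqref{Kstar}. Fix a large $n_0$. For $|x-y|$ large, let $n_1$ be
the largest number $2^jn_0$ not exceeding $|x-y|^{1/10}/20$.

Form a sequence of boxes as follows. Start with
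$B(x,n_0),B(x,2n_0),\dots,B(x,n_1)$. Continue with the boxes $B(z,n_1)$, where $z$
runs along a lattice path from $x$ to $y$ within distance one of the segment. End
with $B(y,n_1),\dots,B(y,n_0)$. The tenfold enlargements of all these boxes lie in
$\tau_{xy}$. The probability that the event in (F4) fails for one of them is at most
\[
2C\sum_{j\ge0}e^{-\gamma2^jn_0}+C|x-y|e^{-\gamma n_1}\le\tfrac12 .
\]
If it fails for none, the long paths in consecutive boxes are connected, and so
$B(x,n_0)$ is joined to $B(y,n_0)$ inside $\tau_{xy}$. By the Harris inequality,
requiring also that these two boxes be fully open costs at most a constant factor.
For each of the finitely many remaining values of $y-x$ we have $\pi_{xy}>0$.
\end{proof}

Let $B$ be a cube of side $n\ge2$. Let $a_1(B)\ge a_2(B)\ge\dots$ be the fractions
of the sites of $B$ that belong to the different clusters. Connections outside $B$
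are allowed. The next lemma is the main step. It rests on the fact that one extra
conducting channel barely changes the law of the system, although it would join two
large clusters if these were distinct.

\begin{lemma}\label{second}
For every sufficiently large cube $\Lambda$ around $B$, we have
$\E\phi^0_\Lambda(a_2(B))\le Cn^{-1/12}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ contain $\tau_{xy}$ for all $x,y\in B$. In this proof $\E$ also
averages over $U$ and over the other auxiliary variables.

\emph{A monotone construction.} Order the bonds of $\Lambda$. Declare each bond $e$
in turn open if $U_e$ is at most its $\phi^0_\Lambda$-conditional probability to be
open, given the earlier bonds. The resulting $\omega$ has law $\phi^0_\Lambda$. By
(F1) and induction along the order, $\omega$ increases when $N$ increases and when
$U$ or $W$ decreases. If $N_{xy}\ge1$ and $\mathcal E_{xy}$ holds, each bond of the
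path has $J_e=J$ and $U_e\le r\le v_e/(v_e+q)$. In that case $x\conn y$ in $\omega$.

\emph{Inserting a channel.} Choose $\{x,y\}$ uniformly among the $M=n^3(n^3-1)/2$
pairs of sites of $B$, independently of everything else. Add one to $N_{xy}$. Replace
$(U,W)$ by a sample from its law conditioned on $\mathcal E_{xy}$. This event is
decreasing in $(U,W)$. By the Harris inequality and Strassen's theorem, the new
sample can therefore be coupled below the old one, independently of $A,\psi,N$.

The new configuration $\omega'$ contains $\omega$ and connects $x$ to $y$. Given
$\omega$, the pair has one site in each of the two leading clusters with probability
at least $2a_1a_2$. When this happens, $a_1$ grows by at least $a_2$. Hence
\begin{equation}\label{gain}
\E a_1(\omega')-\E a_1(\omega)\ge2\,\E[a_1a_2^2]\ge2(\E a_2)^3 .
\end{equation}

\emph{The cost of the insertion.} If $N$ is Poisson with mean $\lambda$, the law of
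$N+1$ has density $N/\lambda$ with respect to the law of $N$. So the new variables
have, with respect to the old ones, the density
\[
R=\frac1M\sum_{\{x,y\}\subset B}R_{xy},\qquad
R_{xy}=\frac{N_{xy}}{\lambda_{xy}}\,\frac{\mathbf 1_{\mathcal E_{xy}}}{\pi_{xy}} .
\]
We have $\E R_{xy}=1$ and $\E R_{xy}^2\le(1+1/\lambda_{xy})/\pi_0$. For distinct
pairs, the covariance of $R_{xy}$ and $R_{x'y'}$ is at most $1/\pi_0$, and it is zero
if their channels are disjoint. Therefore
\begin{equation}\label{varR}
\Var R\le\frac1{\pi_0}\left[\frac1{M\min\lambda_{xy}}
+\Pr(\tau\cap\tau'\ne\emptyset)\right],
\end{equation}
where $\tau,\tau'$ are the channels of two independent uniform pairs. The first term
in the bracket is at most $Cn^{11/2-6}=Cn^{-1/2}$.

For the second term let $w=(\sqrt3\,n)^{1/10}$, and fix a site $z$. Given $x$ with
$|x-z|>2w$, the condition $z\in\tau_{xy}$ forces $|x-z|\le Cn$ and confines $y$ to a
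cone with apex $x$ and angle at most $Cw/|x-z|$. This cone contains a fraction at
most $Cw^2/(1+|x-z|)^2$ of the sites of $B$. The same bound on the fraction of
admissible $y$ is trivial when $|x-z|\le2w$. Averaging over $x\in B$ gives
$\Pr(z\in\tau)\le Cw^2/n^2$. Since $|\tau'|\le Cnw^2$, we find
\[
\Pr(\tau\cap\tau'\ne\emptyset)\le Cw^4/n\le Cn^{-3/5}.
\]
Thus \eqref{varR} gives $\Var R\le Cn^{-1/2}$. The left side of \eqref{gain} equals
$\E[(R-1)a_1(\omega)]$, which is at most $(\Var R)^{1/2}\le Cn^{-1/4}$. Taking cube
roots proves the lemma.
\end{proof}

Put $\theta(K)=\E\phi^0(0\conn\infty)$ and $\mu_n(K)=\E\phi^0(a_1(B))$, where $B$
has side $n$.

\begin{lemma}\label{rate}
$\theta(K)\le\mu_n(K)\le\theta(K)+Cn^{-1/12}$.
\end{lemma}

\begin{proof}
Divide a cube $B$ of side $2n$ into eight cubes $B_i$ of side $n$. Let $\mathcal C$
be a leading cluster of $B$. A leading cluster of $B_i$ either is $\mathcal C$ or has
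at most $a_2(B)|B|$ sites in $B$. Hence
$a_1(B_i)\le|\mathcal C\cap B_i|/|B_i|+8a_2(B)$, and so
\[
\tfrac18\sum_ia_1(B_i)\le a_1(B)+8a_2(B).
\]
The free measures can be coupled so that the configurations increase with $\Lambda$.
Each connection uses finitely many bonds, so
\begin{equation}\label{sup}
\E\phi^0_\Lambda(a_1(B))\uparrow\E\phi^0(a_1(B))\qquad
\text{as }\Lambda\uparrow\Z^3 .
\end{equation}
Lemma \ref{second} now gives $\mu_n\le\mu_{2n}+Cn^{-1/12}$.

Let $\mathcal C_0$ be the cluster of the origin. For every $k$ we have
$\mu_n\le k/n^3+\E\phi^0(|\mathcal C_0|>k)$, so $\limsup_n\mu_n\le\theta$. Summing
the previous inequality over the scales $2^jn$ proves the upper bound.

The lower bound follows if there is at most one infinite cluster, since the expected
fraction of $B$ in that cluster is $\theta$. We check the hypothesis of (F2) for the
stationary measure $\E\phi^0$. Fix a bond $e=\langle xy\rangle$. Modify the medium by
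adding one to $N_{xy}$ and multiplying $W_x,W_y$ by $1-\varepsilon$. This raises a
bounded number of couplings and makes $J_e\ge1$. In finite volume the partition
function grows by a bounded factor. The new weight of $\omega\cup\{e\}$ is at least a
constant times the old weight of $\omega$. So there is $\gamma=\gamma(K)>0$ with
\[
\phi^0_{\rm new}(\mathcal A\cap\{e\text{ open}\})\ge\gamma\,\phi^0(\mathcal A)
\]
for all events $\mathcal A$ not involving $e$. This holds first for local events, by
passing to the limit, and then for all events by approximation. The law of the
modified medium is absolutely continuous with respect to the original law. Hence
$\E\phi^0(\mathcal A)>0$ implies $\E\phi^0(\mathcal A\cap\{e\text{ open}\})>0$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements on $c_2$ are in Lemma \ref{diagram}. By \eqref{above} we can choose
$K_1$ with $K_*/J<K_1<K_c$. By \eqref{sup}, each $\mu_n$ is a supremum of continuous
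functions of $K$, and so is lower semicontinuous. By Lemma \ref{rate},
$\mu_n\to\theta$ uniformly on $[K_1,\infty)$. Thus $\theta$ is lower semicontinuous
there.

By \eqref{unique} we have $m=\theta$, and $m$ is upper semicontinuous by (F1). Hence
$m$ is continuous on $[K_1,\infty)$. As $m=0$ on $(0,K_c)$, it is continuous
everywhere and $m(K_c)=0$. The continuity of $u$ is Theorem \ref{heat}(b).

Finally, at $K_c$ the left side of \eqref{decay} equals
$\E\phi^0(\sum_ia_i(B)^2)$. This is at most $\mu_L$, which is at most $CL^{-1/12}$ by
Lemma \ref{rate}.
\end{proof}

\section{Discussion}

The simulations of \cite{UHJ} suggested a nonzero crossover concentration, depending
on $q$ but hardly on the correlations of the dilution. Theorem \ref{heat} shows that
this picture fails for correlations without a cutoff. With $c=\kappa=0$, a gel of any
density $\varepsilon/2>0$ removes the latent heat for every $q$. The condition $D>1$
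is the one suggested by the Imry--Wortis comparison of bulk fluctuations
$L^{(3+D)/2}$ with an interface cost $L^2$. We prove nothing for $D\le1$.

For the DLCA value $D\simeq1.8$, the bound on the specific heat is $L^{0.2+o(1)}$.
Part (b) of Theorem \ref{heat} gives $\alpha\le1/3$ if the exponent $\alpha$ exists,
and $\alpha\le0$ for $D\ge2$. If the correlations stop at $\xi$, with their amplitude
held fixed, the latent heat at $D=1.8$ is at most $\xi^{-0.4+o(1)}$. We do not expect
these exponents, or the exponent $1/12$, to be optimal.

The two ingredients of the medium have separate roles. The gel $\Gamma$ makes the
free and wired states coincide. The channels prevent the free state from percolating
at $K_c$. They do not percolate on their own, as the proof of Lemma \ref{diagram}
shows, so order must still pass through the material between them. We have not been
able to remove them from Theorem \ref{main}. Continuity for the DLCA gel itself, or
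for independent dilution alone, remains unproved.

\section{Conclusion}

Quenched site dilution can make the transition of the three-dimensional
nearest-neighbour Potts model continuous, in both the energy and the order parameter.
We have proved this for an explicit stationary porous medium and for every $q$. This
includes the case $q=4$, where the evidence was numerical, and large $q$, where the
pure transition is known to be first order. The next problem is to obtain the same
conclusion for a medium with a finite correlation length.

\end{document}
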